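\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=430pt,top=80pt]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dxt}{\,\mathrm{d}x\mathrm{d}t}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^{n-1}}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the time derivative of solutions to the total variation flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
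We prove that every variational solution to the total variation flow is a weak solution in the sense of the Anzellotti pairing. Nothing is assumed about the time derivative, and the lateral boundary values are merely integrable. The time derivative always exists in $L^2_{\loc}$, although it may fail to be in $L^r$ up to the boundary for every $r>1$. For locally bounded solutions in dimensions $n\le7$ we show that $\exp(|\partial_tu|^\alpha)$ is locally integrable for every $\alpha<2$, and that $u$ has the modulus of continuity $h(\log\frac1h)^{1/2+\eps}$ in time. The main tools are an inequality for running maxima in time and a comparison of the calibrations of almost ordered functions.
\end{abstract}

\section{Introduction}

We are concerned with the Cauchy-Dirichlet problem
\begin{equation}\label{CD}
\begin{cases}
\partial_tu-\Div\Big(\dfrac{Du}{|Du|}\Big)=0&\text{in }\Omega_T=\Omega\times(0,T),\\
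u=g&\text{on }S_T=\partial\Omega\times(0,T),\\
u(0)=u_o&\text{in }\Omega,
\end{cases}
\end{equation}
in a bounded Lipschitz domain $\Omega\subset\R^n$. Two concepts of solution are in use. In the first one, developed by Andreu, Ballester, Caselles and Maz\'on \cite{ABCM,ACM}, the quotient $Du/|Du|$ is replaced by a vector field $z$ with $|z|\le1$ and $\Div z=\partial_tu$. The Anzellotti pairing \cite{Anz} of $z$ and $Du$ is required to equal the total variation on almost every time slice. The second concept is a variational inequality. It originates in the work of Lichnewsky and Temam \cite{LT}, and B\"ogelein, Duzaar and Scheven \cite{BDS} applied it to \eqref{CD} with time-dependent boundary values. The pairing requires some regularity of $\partial_tu$, whereas the variational inequality does not mention $\partial_tu$ at all.

Kinnunen and Scheven \cite[Theorem 5.1]{KS} proved that the two concepts agree among functions with $\partial_tu\in L^2(\Omega_T)$. Elenius \cite{Ele} obtained an equivalence without this assumption, for a general class of integrands, by passing to a weaker definition in which the pairing is integrated by parts in time. He points out that, for boundary values that are irregular in time, it is unclear whether solutions are regular enough for the pairing itself to apply. If $g$ does not depend on time, such regularity is provided by semigroup theory and by the homogeneity estimate of B\'enilan and Crandall \cite{BC}. These arguments are global and break down for general $g$. For the parabolic $p$-Laplace equation with $p>2$, interior bounds for $\partial_tu$ were proved by Lee, Lian, Yun and Zhang \cite{LLYZ}.

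Theorem \ref{thm:equiv} below removes the assumption on $\partial_tu$ from the theorem of Kinnunen and Scheven and keeps the pairing. For all $u_o\in L^2(\Omega)$ and $g\in L^1(S_T)$, a variational solution has a time derivative in $L^2_{\loc}(\Omega_T)$ and satisfies the pairing identity on almost every time slice. The example in Subsection \ref{sec:example} shows that the global assumption in \cite{KS} does exclude some solutions.

Our main result, Theorem \ref{thm:reg}, shows that $\partial_tu$ is in fact close to being locally bounded, whatever the boundary values are. For locally bounded solutions in any dimension, the local $L^p$-norms of $\partial_tu(t)$ are exponentially square integrable in time. If $n\le7$, then locally
\[
\iint\exp(|\partial_tu|^\alpha)\dxt<\infty
\qquad\text{and}\qquad
\|u(t)-u(s)\|_{L^\infty}\le C|t-s|\Big(\log\frac1{|t-s|}\Big)^{\frac12+\eps}
\]
for every $\alpha<2$ and $\eps>0$. These two estimates use the Euclidean geometry. Both fail for the total variation flow of another norm on $\R^3$, see Remark \ref{rem:aniso}. We do not know whether bounded solutions are locally Lipschitz continuous in time, or whether the two estimates hold for $n\ge8$.

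The proof starts from an inequality for running maxima in time, Lemma \ref{lem:max}, which gives a Caccioppoli inequality for $\partial_tu$. Its right-hand side is governed by the oscillation of $z$ on the set where $u$ increases fast. Lemma \ref{lem:angle} shows that this oscillation is small if the set is small. There we use approximation by area-type functionals, as in \cite{KS}, together with the regularity theory of Tamanini \cite{Tam}. Regularity of level sets has been applied to total variation problems before, for instance by Caselles, Chambolle and Novaga \cite{CCN}. Energy inequalities for suprema in time of gradient flows appear in the work of Bortz, Egert and Saari \cite{BES}. The last step combines the rescaling from \cite{BC} with a De Giorgi iteration.

\section{Preliminaries}

We write $B_r\subset\R^n$ and $\B_r\subset\R^{n+1}$ for balls centered at the origin, $|A|$ for the Lebesgue measure of $A$, and $v\wedge w$, $v\vee w$ for the minimum and the maximum. A cut-off function is a nonnegative Lipschitz function with compact support.

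\subsection{Functions of bounded variation and calibrations}

We refer to \cite{AFP} for the basic theory. Let $U\subset\R^n$ be open and let $\eta$ be a cut-off function in $U$. The functional $J_\eta(v)=\int\eta\,\mathrm d\|Dv\|$ is lower semicontinuous in $L^1_{\loc}(U)$ and satisfies
\begin{equation}\label{submod}
J_\eta(v\wedge w)+J_\eta(v\vee w)\le J_\eta(v)+J_\eta(w).
\end{equation}
Let $v\in\BV_{\loc}(U)\cap L^2_{\loc}(U)$, and let $z$ be a vector field with $|z|\le1$ and $\Div z\in L^2_{\loc}(U)$. By \cite{Anz}, the pairing $(z,Dv)$ is a measure with
\begin{equation}\label{pairing}
(z,Dv)(\eta):=-\int_Uv\Div(\eta z)\dx\le J_\eta(v).
\end{equation}
We say that $z$ \emph{calibrates} $v$ in $U$ if equality holds for every $\eta$. In this case $z$ also calibrates $av+b$ for $a>0$ and $b\in\R$. By \eqref{submod} and \eqref{pairing}, it calibrates $v\wedge b$ as well.

If $v\in\BV(\Omega)\cap L^2(\Omega)$ and $\Div z\in L^2(\Omega)$, then $z$ has a normal trace with $|[z,\nu]|\le1$, and
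\begin{equation}\label{green}
\int_\Omega v\Div z\dx+(z,Dv)(\Omega)=\int_{\partial\Omega}[z,\nu]v\dH.
\end{equation}
For $\gamma\in L^1(\partial\Omega)$ we set
\[
\Phi_\gamma(v)=\|Dv\|(\Omega)+\int_{\partial\Omega}|v-\gamma|\dH,
\]
with $\Phi_\gamma(v)=\infty$ if $v\notin\BV(\Omega)$. This functional is convex and lower semicontinuous on $L^2(\Omega)$. Its subdifferential is well known, see \cite{ABCM,GM}.

\begin{lemma}\label{lem:subdiff}
If $-h\in\partial\Phi_\gamma(w)$, then $w$ has a calibration $z$ in $\Omega$ with $\Div z=h$ and $[z,\nu](\gamma-w)=|\gamma-w|$ a.e.\ on $\partial\Omega$.
\end{lemma}

With $d=\dist(\cdot,\partial\Omega)$, we also recall the trace estimate
\begin{equation}\label{layer}
\frac1\delta\int_{\Omega\cap\{d<\delta\}}|v|\dx\le C\int_{\partial\Omega}|v|\dH+C\|Dv\|(\Omega\cap\{d<C\delta\})
\end{equation}
for $v\in\BV(\Omega)$ and small $\delta>0$.

\subsection{Subgraphs of almost minimal perimeter}

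A set $S\subset\R^{n+1}$ is a \emph{subgraph} if $S-se_{n+1}\subset S$ for every $s>0$. It is \emph{$\omega$-minimal} in an open set if
\[
P(S;\B)\le P(S';\B)+\omega r^{n+\frac12}
\]
whenever $\B$ is a ball of radius $r$ in that set and $S\triangle S'\Subset\B$. The following lemma is the only source of the restriction $n\le7$.

\begin{lemma}\label{lem:flat}
Let $n\le7$. There are constants $\omega_o>0$ and $C$ with the following property. If a subgraph $S$ is $\omega_o$-minimal in $\B_1$ and its blow-up at the origin is the half-space $\Pi$, then
\[
|(S\triangle\Pi)\cap\B_r|\le Cr^{n+1+\frac14}\qquad\text{for every }r\le1.
\]
\end{lemma}

\begin{proof}
By the $\eps$-regularity theorem in \cite{Tam}, $\partial S$ is a $C^{1,1/4}$-graph near the origin, with uniform bounds, provided that $\omega_o$ is small and the excess of $S$ in a fixed ball $\B_{r_1}$ is below a dimensional threshold. Suppose that no choice of $\omega_o$ and $r_1$ guarantees this. After dilations we obtain subgraphs $S_j$ with $0\in\partial S_j$ that are $\frac1j$-minimal in $\B_j$ and whose excess in $\B_1$ stays above the threshold. A subsequence converges, together with the perimeter measures, to a subgraph $S_\infty$ that minimizes perimeter in $\R^{n+1}$ and has $0\in\partial S_\infty$. We reach a contradiction once we know that $S_\infty$ is a half-space.

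This is the Bernstein theorem \cite[Chapter 17]{Giu}, and it suffices to verify it for a tangent cone at infinity. For $n\le6$ there are no singular minimizing cones. For $n=7$ the cone is smooth outside the origin and has a connected link. The vertical component $N_8\ge0$ of its normal satisfies $\Delta N_8+|A|^2N_8=0$ on the link, so that $|A|^2N_8=0$ by integration. By the strong maximum principle, either $A=0$, or $N_8=0$ and the cone is a cylinder. A cylinder has no isolated singularity, so the cone is a half-space in both cases.
\end{proof}

\subsection{Sampling in time}

\begin{lemma}\label{lem:sample}
Let $Y$ be a separable Hilbert space, $F\in L^2(a,b;Y)$, and let $Z\subset(a,b)$ be a null set. There is a sequence of grids $a=t_0<t_1<\dots<t_m<b$, with $t_k\notin Z$ for $k\ge1$, such that the mesh and $b-t_m$ tend to zero and the step functions with values $F(t_k)$ on $(t_{k-1},t_k]$ and $0$ on $(t_m,b)$ converge to $F$ in $L^2(a,b;Y)$.
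\end{lemma}

\begin{proof}
Extend $F$ by zero and use the points of $\theta+\tau\mathbb Z$ in $(a,b)$. The mean of the squared error over $\theta\in(0,\tau)$ is at most $\frac1\tau\int_0^\tau\|F(\cdot+s)-F\|_{L^2}^2\,\mathrm ds$, which tends to zero with $\tau$.
\end{proof}

\section{The two concepts of solution}

Let $u_o\in L^2(\Omega)$ and $g\in L^1(S_T)$. We denote by $V$ the space of all $v\in C^0([0,T];L^2(\Omega))$ with $\int_0^T\|Dv(t)\|(\Omega)\dt<\infty$. Functions in $V$ have traces in $L^1(S_T)$. The norm of $L^2(\Omega)$ is denoted by $\|\cdot\|_2$.

\begin{definition}[Variational solution]\label{def:var}
A function $u\in V$ is a variational solution of \eqref{CD} if
\begin{align}\label{varineq}
\int_0^T\Phi_{g(t)}(u(t))\dt&\le\iint_{\Omega_T}\partial_tv(v-u)\dxt+\int_0^T\Phi_{g(t)}(v(t))\dt\\
&\quad-\tfrac12\|v(T)-u(T)\|_2^2+\tfrac12\|v(0)-u_o\|_2^2\nonumber
\end{align}
for every $v\in V$ with $\partial_tv\in L^2(\Omega_T)$.
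\end{definition}

\begin{definition}[Weak solution]\label{def:weak}
A function $u\in L^2_{\loc}(\Omega_T)$ with $\partial_tu\in L^2_{\loc}(\Omega_T)$ is a local weak solution if there is $z\in L^\infty(\Omega_T,\R^n)$ such that, for a.e.\ $t$, we have $u(t)\in\BV_{\loc}(\Omega)$, $z(t)$ calibrates $u(t)$ and $\Div z(t)=\partial_tu(t)$.

It is a weak solution of \eqref{CD} if, in addition, $u\in V$, $u(0)=u_o$, and there is $\beta\in L^\infty(S_T)$ with $|\beta|\le1$ such that
\begin{equation}\label{flux}
\iint_{\Omega_T}(z\cdot\nabla\varphi-u\partial_t\varphi)\dxt=\iint_{S_T}\beta\varphi\dH\dt
\end{equation}
for every $\varphi\in C_0^\infty(\R^n\times(0,T))$, and
\begin{equation}\label{sign}
\beta(g-u)=|g-u|\qquad\text{a.e.\ on }S_T.
\end{equation}
\end{definition}

\begin{remark}
In \cite{KS} the data $u_o$ and $g$ are the initial value and the trace of one function in $L^1(0,T;W^{1,1})\cap C^0([0,T];L^2)$. For such data, Definition \ref{def:var} is \cite[Definition 4.1]{KS}. If $\partial_tu\in L^2(\Omega_T)$, then $\beta(t)=[z(t),\nu]$ by \eqref{green}, and Definition \ref{def:weak} reduces to the condition in \cite[Lemma 3.6]{KS}.
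\end{remark}

The next lemma replaces \eqref{green} when $\Div z$ is only locally square integrable.

\begin{lemma}\label{lem:green}
Let $u\in V$ be a local weak solution that satisfies \eqref{flux} for some $\beta\in L^\infty(S_T)$. Then
\begin{align*}
&\tfrac12\|(u-v)(T)\|_2^2-\tfrac12\|(u-v)(0)\|_2^2+\int_0^T\|Du(t)\|(\Omega)\dt\\
&\qquad\le\int_0^T\|Dv(t)\|(\Omega)\dt+\iint_{\Omega_T}\partial_tv(v-u)\dxt+\iint_{S_T}\beta(u-v)\dH\dt
\end{align*}
for every $v\in V$ with $\partial_tv\in L^2(\Omega_T)$. Equality holds for $v=0$.
\end{lemma}

\begin{proof}
Let $\eta_j=1\wedge(jd-1)_+$ and $\zeta\in C_0^\infty((0,T))$ with $0\le\zeta\le1$. We claim that
\begin{equation}\label{bdrylimit}
\lim_{j\to\infty}\iint_{\Omega_T}\zeta w\,z\cdot\nabla\eta_j\dxt=-\iint_{S_T}\zeta\beta w\dH\dt
\qquad\text{for every }w\in V.
\end{equation}
For $w\in C^\infty(\R^{n+1})$, this follows by testing $\Div z=\partial_tu$ with $\zeta w\eta_j$ and using \eqref{flux} with $\varphi=\zeta w$. By \eqref{layer}, for any $w\in V$ the upper limit of the modulus of the left-hand integral is at most $C\|w\|_{L^1(S_T)}$. Since smooth functions are dense in $L^1(S_T)$, the claim follows.

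As $z(t)$ calibrates $u(t)$, we have
\begin{align*}
-\tfrac12\iint_{\Omega_T}\zeta'\eta_j|u-v|^2\dxt
&=\iint_{\Omega_T}\zeta\eta_j(u-v)(\Div z-\partial_tv)\dxt\\
&=\int_0^T\zeta\big[(z,Dv)(\eta_j)-J_{\eta_j}(u)\big]\dt\\
&\quad-\iint_{\Omega_T}\zeta(u-v)(z\cdot\nabla\eta_j+\eta_j\partial_tv)\dxt.
\end{align*}
We apply \eqref{pairing}, which is an equality for $v=0$, and \eqref{bdrylimit} with $w=u-v$. Then we let $\zeta$ increase to $1$.
\end{proof}

\section{Equivalence without assumptions on the time derivative}

\begin{theorem}\label{thm:equiv}
Let $u_o\in L^2(\Omega)$ and $g\in L^1(S_T)$. A function $u\in V$ is a variational solution of \eqref{CD} if and only if it is a weak solution of \eqref{CD}. In particular, every variational solution satisfies $\partial_tu\in L^2_{\loc}(\Omega_T)$.
\end{theorem}

The two implications are proved in the next two subsections. Subsection \ref{sec:example} shows that the integrability of $\partial_tu$ is only local.

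\subsection{From weak to variational solutions}

By \eqref{sign}, on $S_T$ we have
\[
\beta(u-v)=\beta(u-g)+\beta(g-v)\le-|u-g|+|v-g|.
\]
Inserting this into Lemma \ref{lem:green} gives \eqref{varineq}.

\subsection{From variational to weak solutions}

Let $u$ be a variational solution. We approximate $u$ by an implicit Euler scheme that is forced towards $u$, in the spirit of Minty's argument. Let $\tau=T/m$, and let $u_k$ and $g_k$ be the means of $u$ and $g$ over $I_k=((k-1)\tau,k\tau]$. We write $\Phi_k=\Phi_{g_k}$, and $o(1)$ refers to $m\to\infty$. Choose $w_0\in C_0^\infty(\Omega)$, depending on $m$, with $\|w_0-u_o\|_2+\tau\|\nabla w_0\|_{L^1}=o(1)$. Let $w_k$ minimize
\[
\Phi_k(w)+\tfrac1{2\tau}\|w-w_{k-1}\|_2^2+\tfrac12\|w-u_k\|_2^2,
\]
and set $h_k=(w_k-w_{k-1})/\tau$ and $f_k=w_k-u_k$. Then $-(h_k+f_k)\in\partial\Phi_k(w_k)$. Lemma \ref{lem:subdiff} provides calibrations $z_k$ of $w_k$ with $\Div z_k=h_k+f_k$, and we put $\beta_k=[z_k,\nu]$. A superscript $\tau$ denotes the corresponding step function in time. Let $v$ be the piecewise affine interpolation of the $w_k$, so that $\partial_tv=h^\tau$.

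\smallskip\noindent\emph{Step 1: Convergence.}
We use the subgradient inequality at $w_k$ with the competitor $u(t)$, $t\in I_k$, and integrate. Since $u-u^\tau$ is orthogonal to $f^\tau$ and $g^\tau\to g$ in $L^1(S_T)$, we obtain
\[
\sum_k\tau\Phi_k(w_k)+\iint_{\Omega_T}h^\tau(w^\tau-u)\dxt+\|f^\tau\|_{L^2(\Omega_T)}^2\le\int_0^T\Phi_{g(t)}(u(t))\dt+o(1).
\]
Convexity, together with $\tau\Phi_1(w_0)=o(1)$ and $\sum_{k\ge2}\tau\|g_k-g_{k-1}\|_{L^1}=o(1)$, gives
\[
\int_0^T\Phi_{g(t)}(v(t))\dt\le\sum_k\tau\Phi_k(w_k)+o(1).
\]
Moreover, $\iint h^\tau(v-w^\tau)\dxt=-\frac12\sum_k\|w_k-w_{k-1}\|_2^2$. Combining these facts with \eqref{varineq}, we find
\[
\|f^\tau\|_{L^2(\Omega_T)}^2+\tfrac12\|w_m-u(T)\|_2^2+\tfrac12\sum_k\|w_k-w_{k-1}\|_2^2=o(1).
\]
Hence $w^\tau\to u$ and $v\to u$ in $L^2(\Omega_T)$. Along a subsequence, $z^\tau$ and $\beta^\tau$ converge weakly$*$ to some $z$ and $\beta$. By \eqref{green},
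\[
\iint_{\Omega_T}(z\cdot\nabla\varphi-u\partial_t\varphi)\dxt-\int_\Omega u_o\varphi(0)\dx=\iint_{S_T}\beta\varphi\dH\dt
\]
for every smooth $\varphi$ with $\varphi(T)=0$. This gives \eqref{flux} and $u(0)=u_o$.

Formula \eqref{green} and Lemma \ref{lem:subdiff} also imply
\[
\Phi_k(w_k)+\int_\Omega w_k(h_k+f_k)\dx=\int_{\partial\Omega}\beta_kg_k\dH.
\]
We multiply by $\tau$ and sum over $k$. It follows that $\sum_k\tau\Phi_k(w_k)$ is bounded and, by lower semicontinuity and Fatou's lemma, that
\begin{equation}\label{energy}
\int_0^T\Phi_{g(t)}(u(t))\dt+\tfrac12\|u(T)\|_2^2-\tfrac12\|u_o\|_2^2\le\iint_{S_T}\beta g\dH\dt.
\end{equation}

\smallskip\noindent\emph{Step 2: The time derivative.}
Let $\eta=\phi^2$ with $\phi\in C_0^\infty(\Omega)$. By \eqref{pairing}, $|z_k|\le1$ and Young's inequality,
\begin{align*}
J_\eta(w_k)-J_\eta(w_{k-1})&\le-\tau\int_\Omega h_k\big(\eta h_k+\eta f_k+z_k\cdot\nabla\eta\big)\dx\\
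&\le-\frac\tau2\int_\Omega\eta h_k^2\dx+\tau\int_\Omega\big(\eta f_k^2+4|\nabla\phi|^2\big)\dx.
\end{align*}
Multiplying by $(k-1)\tau$ and summing by parts, we see that $\sum_k(k-1)\tau^2\int\eta h_k^2\dx$ is bounded. Therefore $\partial_tu\in L^2_{\loc}(\Omega_T)$, and $\Div z^\tau\rightharpoonup\partial_tu=\Div z$ in $L^2_{\loc}(\Omega_T)$.

\smallskip\noindent\emph{Step 3: The pairing and the boundary condition.}
For $0\le\zeta\in C_0^\infty((0,T))$, the strong convergence of $w^\tau$ gives
\[
\int_0^T\zeta J_\eta(u)\dt\le\liminf_{m\to\infty}\int_0^T\zeta J_\eta(w^\tau)\dt=-\iint_{\Omega_T}\zeta u\Div(\eta z)\dxt.
\]
In view of \eqref{pairing}, $z(t)$ calibrates $u(t)$ for a.e.\ $t$. Now Lemma \ref{lem:green} applies. We subtract the identity for $v=0$ from \eqref{energy} and obtain $\iint_{S_T}|g-u|\le\iint_{S_T}\beta(g-u)$. Since $|\beta|\le1$, this is \eqref{sign}. The proof of Theorem \ref{thm:equiv} is complete.

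\subsection{An example}\label{sec:example}

Let $n\ge2$, $\Omega=(0,1)^n$ and $T=2\pi$. We construct a continuous variational solution, Lipschitz continuous in $x$, such that $\partial_tu\notin L^r(\Omega_T)$ for every $r>1$.

Let $a$ be smooth with $0<c\le a'\le1$ and $a(\xi)=\xi/\sqrt{1+\xi^2}$ for $|\xi|\le1$. Let $\sigma(t)=\frac12\sum_{k\ge1}k^{-2}\sin(2^kt)$. Choose smooth functions $\sigma_j\to\sigma$ that vanish near $t=0$ and satisfy $|\sigma_j|\le1$. By the classical theory \cite{LSU}, the problem
\[
\partial_tq=(a(q))_{yy}\ \text{ in }(0,1)\times(0,T),\qquad q(0,t)=\sigma_j(t),\quad q(1,t)=0,\quad q(y,0)=0
\]
has a smooth solution $q_j$ with $|q_j|\le1$. The functions $w_j=\int_0^t(a(q_j))_y\,\mathrm ds$ satisfy $\partial_yw_j=q_j$ and $\partial_tw_j=(a(\partial_yw_j))_y$. They are uniformly Lipschitz continuous in $y$, hence uniformly $\frac12$-H\"older continuous in $t$. A subsequence converges uniformly, and smoothly in the interior, to a function $w$.

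Set $u=x_1+w(x_2,t)$ and $z=\nabla u/|\nabla u|$, and define $z_j$ from $w_j$ in the same way. Let $\beta$ be a weak$*$ limit of $z_j\cdot\nu$. Then $u$ is a weak solution of \eqref{CD} with its own initial and boundary values, and these are admissible in \cite{KS}.

Suppose that $\partial_tw=(a(w_y))_y\in L^r$ for some $r>1$. By \eqref{flux}, the trace of $a(w_y)$ at $y=0$ is $a(\sigma)$, so that
\[
\int_0^T|w_y(y,t)-\sigma(t)|\dt\le Cy^{1-1/r}.
\]
The mean of $w_y$ with respect to a standard mollifier supported in $(0,\delta)$ is $C\delta^{-2}$-Lipschitz in $t$, by the equation. With $\delta=h^{1/3}$ we conclude that $\|\sigma(\cdot+h)-\sigma\|_{L^1(0,2\pi)}\le Ch^{(1-1/r)/3}$. Then the Fourier coefficients of $\sigma$ decay like a power of the frequency, which is false.

\section{Regularity in time}

Conditions for the local boundedness of solutions can be found in \cite{Ele}. By Theorem \ref{thm:equiv}, the following result applies to all locally bounded variational solutions.

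\begin{theorem}\label{thm:reg}
Let $u$ be a locally bounded local weak solution in $\Omega_T$. Let $\Omega'\Subset\Omega$, and let $I\Subset(0,T)$ be an interval.
\begin{enumerate}
\item[(i)] For every $p<\infty$ there is $c>0$ such that
\[
\int_I\exp\big(c\|\partial_tu(t)\|_{L^p(\Omega')}^2\big)\dt<\infty.
\]
\item[(ii)] If $n\le7$, then for every $\alpha<2$,
\[
\iint_{\Omega'\times I}\exp(|\partial_tu|^\alpha)\dxt<\infty.
\]
\item[(iii)] If $n\le7$, then for every $\eps>0$ there is $C$ such that
\[
\|u(t)-u(s)\|_{L^\infty(\Omega')}\le C|t-s|\Big(\log\frac1{|t-s|}\Big)^{\frac12+\eps}
\]
for all $s,t\in I$ with $0<|t-s|\le\frac12$.
\end{enumerate}
The bounds depend on $u$ only through a bound for $|u|$ in a neighborhood of $\overline{\Omega'\times I}$.
\end{theorem}

The equation is invariant under $u\mapsto\mu^{-1}u(x_o+Rx,t_o+\mu Rt)+c$ for $\mu,R>0$. By covering, we may therefore assume that $u$ is a local weak solution in a neighborhood of $\overline B_{10}\times[0,10]$ with $0\le u\le1$, and prove the estimates in $B_2\times(8,9)$. The function $1-u$ satisfies the same assumptions, so one-sided estimates suffice.

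We write $H=\partial_tu$. A time $t$ is called \emph{regular} if $u(t)\in\BV(B_{10})$ is calibrated by $z(t)$ and $\Div z(t)=H(t)\in L^2(B_{10})$. Almost every time is regular. Constants depend only on $n$ and on the exponents under consideration.

Subsections \ref{sec:max}--\ref{sec:gauss} are valid in all dimensions and prove (i). The geometric ingredient is established in Subsection \ref{sec:angle}, and the last two subsections contain the proofs of (ii) and (iii).

\subsection{An inequality for running maxima}\label{sec:max}

\begin{lemma}\label{lem:max}
Let $v_0,\dots,v_m$ be bounded functions that are calibrated by $z_0,\dots,z_m$ in an open set. Set $\bar v_k=\max_{j\ge k}v_j$ and
\[
\zeta_k=v_k-v_{k-1}\wedge\bar v_k,\qquad k=1,\dots,m.
\]
Then $\zeta_k=\theta_k(v_k-v_{k-1})$, where $0\le\theta_k\le1$ and $\theta_k=1$ on $\{v_k>v_{k-1}\}$. Moreover, $\sum_k\zeta_k=\bar v_0-v_0$, and for every cut-off function $\eta$,
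\begin{equation}\label{key}
\sum_{k=1}^m\int\zeta_k\Div\big(\eta(z_k-z_0)\big)\dx\le0.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $\bar v_k\ge v_k$. Since $v_{k-1}\vee\bar v_k=\bar v_{k-1}$, we have $\zeta_k=(v_k-\bar v_k)-(v_{k-1}-\bar v_{k-1})$, which gives the second claim.

Write $\ell_k(v)=(z_k,Dv)(\eta)$ and $G_k=J_\eta(v_k)-J_\eta(\bar v_k)$. By \eqref{pairing} and \eqref{submod},
\[
J_\eta(v_k)=\ell_k(\zeta_k)+\ell_k(v_{k-1}\wedge\bar v_k)\le\ell_k(\zeta_k)+J_\eta(v_{k-1})+J_\eta(\bar v_k)-J_\eta(\bar v_{k-1}).
\]
Thus $G_k\le G_{k-1}+\ell_k(\zeta_k)$. We also have $G_m=0$ and $G_0\le\ell_0(v_0-\bar v_0)=-\sum_k\ell_0(\zeta_k)$. Summation yields $\sum_k(\ell_k-\ell_0)(\zeta_k)\ge0$, which is \eqref{key}.
\end{proof}

\subsection{A Caccioppoli inequality for the time derivative}

Let $2\le R\le9$, $0\le t_*<7$, $M_0\ge1$ and $0<\epsilon\le2$, and let $E\subset(t_*,10)$ be measurable. We consider the following condition.

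\begin{itemize}
\item[(A)] For any regular times $t_1<\dots<t_m$ in $(t_*,10)\setminus E$ there are calibrations $z_k$ of $u(t_k)$ in $B_R$ with $\Div z_k=H(t_k)$ such that, for $k<l$,
\[
|z_l-z_k|\le\epsilon\qquad\text{a.e.\ in }B_R\cap\{u(t_l)-u(t_k)>M_0(t_l-t_k)\}.
\]
\end{itemize}
It holds trivially with $\epsilon=2$ and $E=\emptyset$.

\begin{lemma}\label{lem:cacc}
Assume \textup{(A)}. Let $N\in\N$ and $M=M_0+16\epsilon N^2$. Then
\[
\iint_{B_{R-1}\times(t_*+3,10)}(H-M)_+^2\dxt\le CM\big(4^{-N}+N^2|E|\big).
\]
\end{lemma}

\begin{proof}
Fix $b\in(t_*+3,10]$. For any $M\ge M_0$ let
\[
D_M=\{(x,t):t<b,\ u(x,t)+M(b-t)<2\},\qquad W_M=(H-M)_+\chi_{D_M},
\]
and $A(M,\rho)=\iint_{B_\rho\times(0,b)}W_M^2\dxt$. The sets $D_M$ decrease as $M$ increases. They contain all points with $b-\frac1M<t<b$ and no point with $t\le b-2$.

\smallskip\noindent\emph{Step 1.}
We claim that, for $\rho+L\le R$,
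\begin{equation}\label{cacc}
A(M,\rho)\le\frac{64\epsilon^2}{L^2}\big|\{W_M>0\}\cap(B_{\rho+L}\times(0,b))\big|+\frac C{L^2}|E|.
\end{equation}
Let $\eta=\phi^2$, where $\phi$ is a cut-off function in $B_{\rho+L}$ with $\phi=1$ on $B_\rho$ and $|\nabla\phi|\le2/L$. Fix a regular time $a\in(t_*,b-2)$. Choose grids of regular times in $[a,b)$ by Lemma \ref{lem:sample}, applied to $(H,\chi_E)$. For $t_k\notin E$ let $z_k$ be as in (A), and otherwise let $z_k=z(t_k)$. We apply Lemma \ref{lem:max} to $v_k=v(t_k)$, where
\[
v=(u+M(b-t))\wedge2.
\]
Since $v_0\equiv2$, we have $\sum_k\zeta_k=0$. Hence \eqref{key} can be written as
\begin{equation}\label{key2}
\sum_k\int\eta\zeta_k(H(t_k)-M)\dx\le-\int\nabla\eta\cdot\sum_k\zeta_kz_k\dx.
\end{equation}

To estimate the right-hand side, fix $x$. We have $\zeta_k=\int_{-\infty}^2\sigma_k(s)\,\mathrm ds$, where
\[
\sigma_k(s)=\begin{cases}1&\text{if }v_{k-1}\le s<v_k,\\-1&\text{if }v_k\le s<v_{k-1}\wedge\bar v_k,\\0&\text{otherwise.}\end{cases}
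\]
For fixed $k$ the function $\sigma_k$ has one sign. For fixed $s<2$ the nonzero terms of the sequence $\sigma_k(s)$ alternate, beginning with $-1$ and ending with $1$. We group them into consecutive pairs $k<l$ with $\sigma_k(s)=-1$ and $\sigma_l(s)=1$. For such a pair $v_k\le s<v_l$, and therefore $u(t_l)-u(t_k)>M(t_l-t_k)$ at $x$. Thus $|z_l-z_k|\le\epsilon$ if $t_k,t_l\notin E$, and $|z_l-z_k|\le2$ in any case. Integrating in $s$, we get
\begin{equation}\label{pairs}
\Big|\sum_k\zeta_kz_k\Big|\le\epsilon\sum_k(\zeta_k)_++2\sum_{t_k\in E}|\zeta_k|\qquad\text{a.e.\ in }B_R.
\end{equation}

Let $\omega$, $h$, $\hat H$ and $\chi$ be the step functions with the values
\[
\frac{\zeta_k}{t_k-t_{k-1}},\qquad\frac{u(t_k)-u(t_{k-1})}{t_k-t_{k-1}},\qquad H(t_k),\qquad\chi_E(t_k)
\]
on $(t_{k-1},t_k]$. Along the sequence of grids, $h\to H$, $\hat H\to H$ and $\chi\to\chi_E$ in $L^2$. Truncation is monotone and $1$-Lipschitz, so $\omega=\theta(h-M)$ with $0\le\theta\le1$. In particular, $\omega$ is bounded in $L^2$ and $\omega^2\le\omega(h-M)$. Since $(\zeta_k)_+=(v_k-v_{k-1})_+$, we also have $\omega_+\to(\partial_tv)_+=W_M$ in $L^2$. From \eqref{key2} and \eqref{pairs},
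\[
\iint\eta\omega^2\dxt\le\iint2\phi|\nabla\phi|\big(\epsilon\omega_++2\chi|\omega|\big)\dxt+o(1).
\]
We use $4\phi|\nabla\phi|\chi|\omega|\le\frac12\eta\omega^2+8|\nabla\phi|^2\chi$ and pass to the limit. This gives
\[
\tfrac12\iint\eta W_M^2\dxt\le2\epsilon\iint\phi|\nabla\phi|W_M\dxt+\frac C{L^2}|E|,
\]
and \eqref{cacc} follows from Young's inequality.

\smallskip\noindent\emph{Step 2.}
The same argument with $\epsilon=2$, $E=\emptyset$, $\rho=9$ and $L=1$ shows that $A(M_0,9)\le C$. Now let $L=1/N$ and $\delta=16\epsilon N$. Since $W_M>\delta$ on $\{W_{M+\delta}>0\}$, estimate \eqref{cacc} yields
\[
A(M+\delta,\rho)\le\tfrac14A(M,\rho+L)+CN^2|E|.
\]
After $N$ steps we obtain $A(M,R-1)\le C(4^{-N}+N^2|E|)$ for $M=M_0+16\epsilon N^2$. Finally, $(t_*+3,10)$ is covered by at most $CM$ intervals of the form $(b-\frac1M,b]$.
\end{proof}

We take $R=9$, $t_*=0$, $M_0=1$, $\epsilon=2$ and $E=\emptyset$, and apply the lemma to $u$ and $1-u$ for all $N$. It follows that
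\begin{equation}\label{Lp}
\|H\|_{L^p(B_8\times(3,10))}\le C\qquad\text{for every }p<\infty.
\end{equation}

\subsection{Exponential square integrability in time}\label{sec:gauss}

Part (i) of Theorem \ref{thm:reg} follows from \eqref{G1} and \eqref{G3} below.

\begin{lemma}\label{lem:gauss}
Let $4\le p<\infty$. There is a measurable function $G\colon(3,10)\to[0,\infty]$ such that, for all regular $a\in(3,10)$, all $b\in(a,10]$ and all $\lambda>0$,
\begin{align}
\|H(a)\|_{L^p(B_7)}^2&\le2G(a),\label{G1}\\
\frac1{b-a}\int_a^bG\dt&\le G(a)+C_1,\label{G2}\\
|\{t\in(4,10):G(t)>\lambda\}|&\le Ce^{-c\lambda}.\label{G3}
\end{align}
\end{lemma}

\begin{proof}
Let $0\le\phi\in C_0^\infty(B_8)$ with $\phi=1$ on $B_7$, and let $\eta=\phi^p$. On $\{\phi>0\}$ we define
\[
y=\eta^{-1}\Div(\eta z)=H+f,\qquad\text{where }|f|\le F:=p|\nabla\phi|/\phi.
\]
Note that $\int\eta F^p\dx\le C$. Let $X_\pm(t)$ be the norms of the positive and negative parts of $y(t)$ in $L^p(\eta\dx)$, and set $G=X_+^2+X_-^2$. Then \eqref{G1} is clear, and $\int_3^{10}X_\pm^p\dt\le C$ by \eqref{Lp}.

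\smallskip\noindent\emph{Proof of \eqref{G2}.}
We may assume that $G(a)<\infty$. Fix $M>0$. Choose grids of regular times in $[a,b)$ by Lemma \ref{lem:sample}, applied to $(H,z)$. We use Lemma \ref{lem:max} with $v_k=u(t_k)-Mt_k$ and $z_k=z(t_k)$. The difference quotients and the samples converge strongly in $L^2$. A weak$*$ limit $\theta$ of the step functions with values $\theta_k$ therefore satisfies $0\le\theta\le1$, $\theta=1$ on $\{H>M\}$,
\begin{equation}\label{theta}
\int_a^b\theta(H-M)\dt\ge0\quad\text{for a.e.\ }x,
\end{equation}
and
\[
\iint\eta\theta(H-M)(y-y(a))\dxt\le0.
\]
Here and below the double integrals are over $B_8\times(a,b)$. Put $q=y-M$ and $q_0=(y(a)-M)_+$. By \eqref{theta}, the last inequality remains true with $y-y(a)$ replaced by $q-q_0$. Since $H-M=q-f$ and
\[
2(q-f)(q-q_0)=q^2-q_0^2-f^2+(q-q_0-f)^2,
\]
we obtain $\iint\eta\theta q^2\dxt\le\iint\eta\theta(q_0^2+F^2)\dxt$.

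On $\{\theta<1\}$ we have $H\le M$, and thus $q\le F$. Moreover, \eqref{theta} implies $\frac M2\int_a^b\theta\dt\le\int_a^b(H-\frac M2)_+\dt$. Consequently,
\begin{align*}
\iint\eta(y-M)_+^2\dxt&\le(b-a)\int\eta(y(a)-M)_+^2\dx\\
&\quad+\iint\eta F^2\Big(\frac2M\Big(H-\frac M2\Big)_++\chi_{\{y>M\}}\Big)\dxt.
\end{align*}
We multiply by $M^{p-3}$ and integrate over $M>0$. The first two terms produce the same numerical factor. With $H_+\le y_++F$ and H\"older's inequality, we find that $Z=\frac1{b-a}\int_a^bX_+^p\dt$ satisfies
\[
Z\le X_+(a)^p+C\big(Z^{1-2/p}+1\big).
\]
If $Z^{2/p}>1\vee X_+(a)^2$, we divide by $Z^{1-2/p}$. In every case we arrive at $Z^{2/p}\le X_+(a)^2+C$. Jensen's inequality, and the same argument for $1-u$, give \eqref{G2}.

\smallskip\noindent\emph{Proof of \eqref{G3}.}
This is a one-sided John-Nirenberg argument. Choose a regular $a_0\in(3,4)$ with $G(a_0)\le C$, and let $\lambda>G(a_0)+C_1$. Let $O$ be the open set of all $a\in(a_0,10)$ for which $\int_a^b(G-\lambda)\dt>0$ for some $b\in(a,10]$. By the rising sun lemma of F.~Riesz, the integral of $G-\lambda$ over each component of $O$ is nonnegative, and it vanishes unless the component starts at $a_0$. By \eqref{G2}, no component starts at $a_0$. Hence $\int_O(G-\lambda)\dt=0$.

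Up to null sets in $(a_0,10)$, Lebesgue's theorem and \eqref{G2} give $\{G>\lambda\}\subset O\subset\{G>\lambda-C_1\}$. It follows that, within $(a_0,10)$,
\[
2C_1|\{G>\lambda+2C_1\}|\le\int(G-\lambda)_+\dt=\int_O(\lambda-G)_+\dt\le C_1|\{G>\lambda-C_1\}|.
\]
Iteration yields \eqref{G3}.
\end{proof}

\subsection{Calibrations of almost ordered functions}\label{sec:angle}

Calibrations are not unique. The next lemma selects them in such a way that two of them nearly agree on the set where one function exceeds the other, provided that this set is small. We set $\gamma=1/(4n+1)$.

\begin{lemma}\label{lem:angle}
Let $n\le7$, $2\le R\le10$ and $\Lambda\ge1$. Let $u_1,\dots,u_m\in\BV(B_R)$ be bounded functions that have calibrations with divergences $H_i$, where $\|H_i\|_{L^{2n}(B_R)}\le\Lambda$. Then there are calibrations $z_i$ of $u_i$ in $B_{R-1}$ with $\Div z_i=H_i$ and the following property. If $k\in\R$, $0<L\le1$ and $\rho+L\le R-1$, then
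\[
|z_j-z_i|\le C\Big(\frac{\Lambda^{2n}}{L^n}\big|B_{\rho+L}\cap\{u_j-u_i>k\}\big|\Big)^\gamma
\qquad\text{a.e.\ in }B_\rho\cap\{u_j-u_i>k\}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Construction.}
We omit the index $i$ in this step. Let $U=B_{R-1/2}$, $\psi(s)=\sqrt{1+s^2}-1$ and $0<\mu\le1$. Among all $\xi\in\BV(B_R)$ with $\xi=u$ outside $U$, we minimize
\[
\int_{B_R}\sqrt{\mu^2+|\nabla\xi|^2}\dx+\|D^s\xi\|(B_R)+\int_{B_R}\big(H\xi+\psi(\xi-u)\big)\dx.
\]
The given calibration, \eqref{pairing} and truncation show that
\[
\|D\xi\|(B_R)+\int H\xi\dx\ge\|Du\|(B_R)+\int Hu\dx.
\]
Hence every competitor that does at least as well as $u$ satisfies $\int\psi(\xi-u)\dx\le\mu|B_R|$, and these competitors are bounded in $L^1$. Since $\BV(B_R)$ embeds compactly into $L^{(2n)'}(B_R)$, the term $\int H\xi\dx$ can be absorbed, and they are bounded in $\BV(B_R)$, uniformly in $\mu$. Thus a minimizer $\xi^\mu$ exists, and $\xi^\mu\to u$ in $L^{(2n)'}$ as $\mu\downarrow0$. Let
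\[
z^\mu=\frac{\nabla\xi^\mu}{\sqrt{\mu^2+|\nabla\xi^\mu|^2}},\qquad h^\mu=H+\psi'(\xi^\mu-u).
\]
Then $\|h^\mu\|_{L^{2n}}\le C\Lambda$ and $h^\mu\to H$ in $L^{2n}$. Smooth variations give $\Div z^\mu=h^\mu$ in $U$. The variation $(1+s\eta)\xi^\mu$, with a cut-off function $\eta$ in $U$, and the inequality $z^\mu\cdot\nabla\xi^\mu\ge|\nabla\xi^\mu|-\mu$ give
\[
J_\eta(\xi^\mu)\le\mu\int\eta\dx-\int\xi^\mu(z^\mu\cdot\nabla\eta+\eta h^\mu)\dx.
\]
Therefore any weak$*$ limit $z$ of $z^\mu$ calibrates $u$ in $U$ and satisfies $\Div z=H$. We use one sequence $\mu\downarrow0$ for all indices $i$.

\smallskip\noindent\emph{Step 2: Flatness of the graphs.}
By convexity, $\xi_i^\mu/\mu$ is a local minimizer in $U$ of the area of the graph plus $\int h_i^\mu\xi\dx$. By Miranda's theorem \cite[Theorems 14.8 and 14.9]{Giu}, its subgraph locally minimizes $P(S)+\int_Sh_i^\mu$ in $U\times\R$. The volume term does not affect the proof given there, which rearranges a competitor along vertical lines, because $h_i^\mu$ is independent of the vertical variable. The integral of $|h_i^\mu|$ over a ball of radius $r$ in $\R^{n+1}$ is at most $C\Lambda r^{n+1/2}$. Hence the subgraph is $C\Lambda$-minimal.

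For $x\in B_\rho$ let
\[
S_i=\{(y,s):\mu s<\xi_i^\mu(x+y)-\xi_i^\mu(x)\}.
\]
At a.e.\ $x$ the function $\xi_i^\mu$ is approximately differentiable. The blow-up of $S_i$ at the origin is then the half-space $\Pi_i$ with outer unit normal $N_i=(-z_i^\mu(x),\sqrt{1-|z_i^\mu(x)|^2})$. We apply Lemma \ref{lem:flat} at the scale $r_o=cL\Lambda^{-2}\le L$, with a small constant $c=c(n)$, and get
\[
|(S_i\triangle\Pi_i)\cap\B_r|\le Cr^{n+1}(r/r_o)^{1/4}\qquad\text{for }r\le r_o.
\]

\smallskip\noindent\emph{Step 3: Comparison.}
Let $k'>k$ and $\kappa_\mu=|B_{\rho+L}\cap\{\xi_j^\mu-\xi_i^\mu>k'\}|$. Suppose that $(\xi_j^\mu-\xi_i^\mu)(x)>k'$. If $(y,s)\in S_j\setminus S_i$, then
\[
(\xi_j^\mu-\xi_i^\mu)(x+y)>(\xi_j^\mu-\xi_i^\mu)(x)>k'.
\]
Thus $|(S_j\setminus S_i)\cap\B_r|\le2r\kappa_\mu$ for $r\le r_o$. On the other hand, $|(\Pi_j\setminus\Pi_i)\cap\B_r|\ge c|N_j-N_i|r^{n+1}$. Together with Step 2, this gives
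\[
|z_j^\mu(x)-z_i^\mu(x)|\le C\big(\kappa_\mu r^{-n}+(r/r_o)^{1/4}\big)\qquad\text{for }r\le r_o.
\]
Optimizing in $r$, we obtain the bound $C(\kappa_\mu r_o^{-n})^\gamma$, which is trivial if $\kappa_\mu\ge r_o^n$.

Since $\xi_j^\mu-\xi_i^\mu\to u_j-u_i$ in measure, we have $\limsup\kappa_\mu\le|B_{\rho+L}\cap\{u_j-u_i>k\}|$. For the same reason, the bound passes to the weak$*$ limits on $B_\rho\cap\{u_j-u_i>k'\}$. Finally, let $k'\downarrow k$.
\end{proof}

\subsection{Exponential integrability in space and time}

We prove part (ii) of Theorem \ref{thm:reg}. Given $0<\alpha<2$, choose $\delta>0$ with $\alpha(1+\delta)<2$. Then choose $p\ge4n$ with $(\delta p-2n)\gamma\ge4$, and let $G$ be the function from Lemma \ref{lem:gauss}. For $\Lambda\ge1$ we set
\[
E=\{t\in(4,10):G(t)>\Lambda^2\},\qquad M_0=\Lambda^{1+\delta}.
\]
Let $t\in(4,10)\setminus E$ be regular and $t'\in(t,10)$. By \eqref{G1} and \eqref{G2},
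\[
\|H(t)\|_{L^{2n}(B_7)}\le C\Lambda
\qquad\text{and}\qquad
\|u(t')-u(t)\|_{L^p(B_7)}\le C\Lambda(t'-t).
\]
Chebyshev's inequality gives
\[
|B_7\cap\{u(t')-u(t)>M_0(t'-t)\}|\le C\Lambda^{-\delta p}.
\]
By Lemma \ref{lem:angle}, condition (A) holds with $R=5$, $t_*=4$ and $\epsilon=2\wedge C\Lambda^{-4}$.

We apply Lemma \ref{lem:cacc} with $N=\lceil\Lambda^2\rceil$. Then $M=M_0+16\epsilon N^2\le\Lambda^{1+\delta}+C$, and $|E|\le Ce^{-c\Lambda^2}$ by \eqref{G3}. Hence
\[
\iint_{B_4\times(7,10)}(H-\Lambda^{1+\delta}-C)_+^2\dxt\le Ce^{-c\Lambda^2}.
\]
The same holds for $1-u$. Since $\Lambda\ge1$ is arbitrary, we conclude that for every $\alpha<2$,
\begin{equation}\label{tail}
\iint_{B_4\times(7,10)}(|H|-M)_+^2\dxt\le C\exp(-M^\alpha)\qquad\text{for all }M\ge1.
\end{equation}
Using \eqref{tail} with an exponent between $\alpha$ and $2$, we obtain (ii).

\subsection{The modulus of continuity in time}

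It remains to prove (iii). Choose $\alpha<2$ with $1/\alpha\le\frac12+\eps$. We shift time by $7$, so that \eqref{Lp} and \eqref{tail} hold in $B_4\times(0,3)$. For $0<h\le\frac12$ and $\lambda=1+h$, let
\[
w(t)=\lambda^{-1}u(\lambda t)-u(t),\qquad0\le t\le2.
\]
Then $w(0)\le0$, $w\le1$ and $\partial_tw=H(\lambda t)-H(t)$. Set
\[
\Lambda(t)=1+\|H(t)\|_{L^{2n}(B_4)}+\|H(\lambda t)\|_{L^{2n}(B_4)},
\]
so that $\int_0^2\Lambda^{2n}\dt\le C$. For $K\ge4$ we define
\[
\rho_j=2+2^{-j},\qquad k_j=(K+1-2^{-j})h,\qquad Y_j=\sup_{0\le t\le2}|B_{\rho_j}\cap\{w(t)>k_j\}|.
\]

Let $\eta$ be a cut-off function in $B_{(\rho_j+\rho_{j+1})/2}$ with $\eta=1$ on $B_{\rho_{j+1}}$ and $|\nabla\eta|\le C2^j$. For a.e.\ $t$, Lemma \ref{lem:angle} provides calibrations $z_0$ of $u(t)$ and $z_1$ of $\lambda^{-1}u(\lambda t)$ in $B_3$, with divergences $H(t)$ and $H(\lambda t)$. We use Lemma \ref{lem:max} with $m=1$, $v_0=u(t)+k_j$ and $v_1=\lambda^{-1}u(\lambda t)$. Then $\zeta_1=(w-k_j)_+$, and we obtain
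\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\int\eta(w-k_j)_+^2\dx
&=\int\eta(w-k_j)_+\Div(z_1-z_0)\dx\\
&\le\int(w-k_j)_+|z_1-z_0||\nabla\eta|\dx
\le C2^j\big(2^{jn}\Lambda(t)^{2n}Y_j\big)^\gamma Y_j.
\end{align*}
We integrate from $t=0$, where $(w-k_j)_+$ vanishes. Since $k_{j+1}-k_j=2^{-j-1}h$, this yields
\[
Y_{j+1}\le Ch^{-2}16^jY_j^{1+\gamma}.
\]
By the standard iteration lemma, $Y_j\to0$ if $Y_0\le ch^{2/\gamma}$.

To estimate $Y_0$, note that
\[
w(t)\le\int_t^{\lambda t}H\,\mathrm ds\le\frac{Kh}2+\int_0^3\Big(H-\frac K4\Big)_+\,\mathrm ds.
\]
By Chebyshev's inequality and \eqref{tail}, $Y_0\le Ch^{-1}\exp(-\frac12(K/4)^\alpha)$. Thus the smallness condition holds for $K=C(\log\frac1h)^{1/\alpha}$ with a sufficiently large $C$. We conclude that $w(t)\le(K+1)h$ a.e.\ in $B_2$ for every $t\in[0,2]$. Since $0\le u\le1$, it follows that
\[
u(t+ht)-u(t)\le Ch\Big(\log\frac1h\Big)^{1/\alpha}\qquad\text{a.e.\ in }B_2.
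\]
For $1\le t<s\le2$ with $s-t\le\frac12$ we choose $h=(s-t)/t$. Together with the same estimate for $1-u$, this gives (iii) and completes the proof of Theorem \ref{thm:reg}.

\begin{remark}\label{rem:aniso}
Parts (ii) and (iii) fail for the total variation flow of the norm $|\xi_1|+\sqrt{\xi_2^2+\xi_3^2}$ on $\R^3$. To see this, let $w(y,t)=(t+\frac12y^2)\log(t^2+y^4)$. The first factor solves the heat equation, so $\partial_tw-w_{yy}$ is bounded by parabolic homogeneity. Also $w_y^2w_{yy}$ is bounded near the origin. Hence so is
\[
f=\partial_tw-\Big(\frac{w_y}{\sqrt{1+w_y^2}}\Big)_y.
\]
With $y=x_2$, set
\[
u=x_3+w,\qquad z=\Big(x_1f,\ \frac{w_y}{\sqrt{1+w_y^2}},\ \frac1{\sqrt{1+w_y^2}}\Big).
\]
Near the origin, $z$ takes values in the dual unit ball, $z\cdot\nabla u$ equals the norm of $\nabla u$, and $\Div z=\partial_tu$. Thus $u$ is a bounded local solution. However, $u(0,t)=2t\log|t|$, and $\exp(|\partial_tu|^\alpha)$ is not integrable near the origin for any $\alpha>1$.
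\end{remark}

\end{document}
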